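# Constant image Milnor number implies excellence: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giménez Conejero and Nuño-Ballesteros proved Houston's conjecture that a family of corank one germs $(\mathbb C^n,S)\to(\mathbb C^{n+1},0)$ with constant image Milnor number is excellent. We give a short proof, for all $n$ and all multigerms. It consists of one differentiation, an inclusion–exclusion count in a finite fibre, and a termwise comparison of two sums. It also proves the weak Mond conjecture in corank one.

## 1. The theorem and earlier work

Throughout, $f:(\mathbb C^n,S)\to(\mathbb C^{n+1},0)$ is an $\mathscr A$-finite germ of corank at most one at each point of the finite set $S$, with $n\ge1$ and $s=|S|$. The image of a stable perturbation of $f$ is homotopy equivalent to a wedge of $n$-spheres [Mo]. The number of spheres is the *image Milnor number* $\mu_I(f)$.

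A stable germ is *0-stable* if its isosingular locus is a point. An unfolding $F=(f_t,t)$ of $f=f_0$ is *origin-preserving* if $f_t(S)=\{0\}$. It is then called *excellent* ([Ga], [GN, Definition 4.2]) if it has a finite representative $F:U\to W\times T$ such that, for every $t\in T$:

- $f_t^{-1}(0)=S$;
- $f_t$ is locally stable over $W\setminus\{0\}$;
- $f_t$ has no 0-stable singularity over $W\setminus\{0\}$.

**Theorem.**

**(A)** *$\mu_I(f)=0$ if and only if $f$ is stable.*

**(B)** *Let $F=(f_t,t)$ be an origin-preserving unfolding of $f$, with any number of parameters. Suppose that the germs of $f_t$ at $S$ have constant image Milnor number. If $f$ is unstable, then $F$ is excellent. If $f$ is stable, then $F$ is equivalent to the constant unfolding, which is excellent.*

Part (B), for one parameter, is the main theorem of [GN] (Theorem 4.3), and (A) is its Theorem 3.9. In [GN] the stable case of (B) is set aside as trivial. It has to be read up to equivalence, as above, because it is false in fixed coordinates (see §6).

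### Earlier proofs

Houston [H] conjectured (B) and proved partial results using the image computing spectral sequence. The proof in [GN] invokes his Corollary 5.9 and adds three results:

- conservation of $\mu_I$, proved from Siersma's theorem;
- statement (A), proved from the spectral sequence, Wall's equivariant description of Milnor cohomology, and a reduction to germs with a one-parameter stable unfolding;
- strict growth of $\mu_I$ when a branch is added to an unstable germ.

The later paper [GN2] treats (A) through a logarithmic characteristic variety, also for higher corank in the nice dimensions. Substituting it into [GN] replaces only the second item.

The closest work is Giménez Conejero's [G]. It treats all target dimensions $p>n$, shows that Houston's conjecture fails in that generality, and proves a corrected version. It uses the spectral sequence, character theory, and a conservation principle for isotypical Milnor numbers.

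### What is new

The contribution is the proof. It uses no spectral sequence, no group action on homology, no conservation theorem for $\mu_I$, no lemma on adding branches, and no result of [H], [GN], [GN2] or [G]. Its only inputs are the classical facts in §2.

Two intermediate statements are known in substance, and both are proved here directly.

- Lemma 1 is a form of the Marar–Mond criterion ([MM], and [H] for multigerms). We obtain it by differentiating one identity, without normal forms for stable germs.
- Proposition 2 is a form of Marar's Euler characteristic formula [Ma], developed further in [H] and [G]. We obtain it by counting in a fibre, and arrange it so that every term is nonnegative and upper semicontinuous.

Constancy of $\mu_I$ then fixes every term, and a single argument yields all three conditions for excellence.

## 2. Classical facts

For (F1) and (F2) see [Mat], [Mo] and the textbook [MN]. For (F3) and (F4) see [Ha] and [L].

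**(F1) Mather's criterion.** For a finite multigerm $g$ from $\mathbb C^n$ to $(\mathbb C^{n+1},y)$, put
$$N(g)=\theta(g)\big/\big(tg(\theta_n)+g^*\mathfrak m_y\,\theta(g)\big).$$
Then $g$ is stable if and only if the map $\mathbb C^{n+1}\to N(g)$ given by constant vector fields is onto. In that case the isosingular locus has codimension $\dim N(g)$ in the target. Since $N(g)$ is a direct sum over the branches, a multigerm containing an unstable multigerm is unstable.

**(F2) Stabilisations.** A small representative of $f$ is finite, and is locally stable away from $0$ (Mather–Gaffney). There is a one-parameter unfolding $(f_u,u)$ with $f_u$ locally stable for $u\neq0$. Let $X_u$ be the part of the image of $f_u$ in a small closed ball $B$ about $0$. For sufficiently small $u\ne0$,
$$\mu_I(f)=(-1)^n(\chi(X_u)-1).$$

For the next two facts, let $\phi_t$ be a holomorphic family of maps from a neighbourhood of $a\in\mathbb C^{d+r}$ to $\mathbb C^r$, with $d\ge0$, and put $V_t=\phi_t^{-1}(0)$. Suppose that $a\in V_0$ and that $\phi_0$ is a submersion at every other point of $V_0$. Then $(V_0,a)$ is an isolated complete intersection singularity (ICIS) of dimension $d$.

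**(F3) Milnor fibres.** The Milnor number $\mu(V_0,a)$ is nonnegative, and is zero exactly when $\phi_0$ is a submersion at $a$. Let $\rho\geq0$ be real analytic, with $a$ an isolated zero of $\rho|_{V_0}$. Suppose that $|t|\ll\varepsilon\ll1$ and that $\phi_t$ is a submersion along $V_t$. Then the part of $V_t\cap\{\rho\le\varepsilon\}$ near $a$ is a Milnor fibre, with Euler characteristic $1+(-1)^d\mu(V_0,a)$.

**(F4) Semicontinuity.** In a fixed small neighbourhood of $a$, and for all small $t$, the space $V_t$ has only ICIS singularities, and
$$\sum_{b\in V_t}\mu(V_t,b)\le\mu(V_0,a).$$
If $d=0$, then $\mu+1$ is the length, and the total length is conserved.

In particular, suppose that $a\in V_t$ and $\mu(V_t,a)=\mu(V_0,a)$. Then $\phi_t$ is a submersion at every other point of $V_t$ in that neighbourhood. If $d=0$, there is no other point.

## 3. Tuples in a fibre

Let $(f_t,t)$ be any unfolding of $f$. The composite of $f$ with a generic linear projection to $\mathbb C^{n-1}$ is a submersion at each point of $S$. So, after a linear change in the target, the first $n-1$ components of $f_t$ can serve as source coordinates. Complete them by a function $z$ that is independent of $t$ and separates the points of $S$. Then
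$$f_t(x,z)=(x,h_t(x,z))\in\mathbb C^{n-1}\times\mathbb C^2,\qquad z\in Z.$$
Here we identify $S$ with a subset of $\mathbb C$, and $Z$ is a union of small disjoint discs about its points. Restrict to the preimage of a small neighbourhood $W\times T$ of the origin, so that the unfolding is finite and $f^{-1}(0)=S$. We omit $t$ when it is fixed.

Let $y=(x,v)\in W$ and $\mathbf z=(z_1,\dots,z_k)\in Z^k$, with length $|\mathbf z|=k\ge1$. Divide by $P(z)=\prod_i(z-z_i)$:
$$h(x,z)-v=P(z)H(z)+R(z).\tag{1}$$
The remainder $R$ is a pair of polynomials of degree less than $k$, so we regard it as a point of $\mathbb C^{2k}$. Both $H$ and $R$ depend holomorphically on $(y,\mathbf z,t)$, since
$$H(z)=\frac1{2\pi i}\int_{\partial Z}\frac{h(x,\zeta)-v}{P(\zeta)(\zeta-z)}\,d\zeta .$$

We say that $\mathbf z$ *lies over* $y$ if $R=0$. This means that each $b\in Z$ occurs in $\mathbf z$ at most $\operatorname{ord}_b(h(x,\cdot)-v)$ times. Call $\mathbf z$ *full* if each $b$ occurs exactly that many times. Up to order, the tuples over $y$ are the subtuples of a full one.

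For a permutation $\sigma\in\Sigma_k$ with $c(\sigma)$ cycles, including fixed points, let $Z^\sigma\cong Z^{c(\sigma)}$ be its fixed set in $Z^k$. Put
$$D^\sigma=\{(y,\mathbf z)\in W\times Z^\sigma:R=0\},\qquad d(\sigma)=n+1+c(\sigma)-2k .$$
Thus $d(\sigma)$ is the number of variables minus the number of equations. For the identity of $\Sigma_k$ we write $D^k$; here $d=n+1-k$.

Call a point of $D^\sigma$ *regular* if $R:W\times Z^\sigma\to\mathbb C^{2k}$ is a submersion there, and *singular* otherwise. If $d(\sigma)<0$, every point of $D^\sigma$ is singular.

**Lemma 1.** *Let $y$ be a point of the image of $f_t$, and let $g$ be the germ of $f_t$ at $f_t^{-1}(y)$.*

1. *Regularity of $(y,\mathbf z)\in D^\sigma$ does not depend on the permutation $\sigma$ fixing $\mathbf z$. Subtuples of a regular tuple are regular.*
2. *The germ $g$ is stable if and only if a full tuple over $y$ is regular.*
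3. *If $g$ is 0-stable, a full tuple over $y$ is fixed by some $\sigma$ with $d(\sigma)=0$.*

*Proof.* Let $\mathcal O$ be the ring of holomorphic functions on $Z$. At a point where $R=0$, differentiate (1), first in a direction $(\dot x,\dot v,\dot{\mathbf z})$ and then with respect to $z$. This gives
$$\dot R\equiv \partial_xh\cdot\dot x-\dot v-\dot P\,H,\qquad \partial_zh\equiv P'H\pmod P .$$

Moving the common value $b$ of the entries in one cycle of $\sigma$ makes $\dot P$ a nonzero multiple of $P/(z-b)$. So, whatever $\sigma$ is, $\dot P$ ranges over the span of the polynomials $P/(z-b)$, where $b$ runs over the distinct entries of $\mathbf z$. If $b$ occurs $k_b$ times, then
$$\mathcal O/(P)=\bigoplus_b\mathbb C[z]/(z-b)^{k_b}.$$
In this ring the span is $\bigoplus_b\mathbb C\,(z-b)^{k_b-1}$, which is the ideal generated by $P'$. Therefore $\dot PH$ ranges over $\mathcal O\,\partial_zh$ modulo $P$. So $(y,\mathbf z)$ is regular exactly when the map
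$$\mathbb C^{n+1}\longrightarrow N_{\mathbf z}:=\mathcal O^2/(P\mathcal O^2+\mathcal O\,\partial_zh),\qquad(\dot x,\dot v)\longmapsto\dot v-\partial_xh\cdot\dot x\tag{2}$$
is onto. This condition does not involve $\sigma$. Passing to a subtuple replaces $N_{\mathbf z}$ by a quotient. This proves 1.

Now let $\mathbf z$ be full. Then $H$ has no zero, and $\mathcal O/(P)$ is the algebra of the fibre of $g$. The module $tg(\theta_n)$ is generated by the vectors $(e_i,\partial_{x_i}h)$ and $(0,\partial_zh)$. Using the former to eliminate the first $n-1$ components identifies $N(g)$ with $N_{\mathbf z}$, and the map in (F1) with (2). This proves 2.

Finally, suppose that the full tuple $\mathbf z$ has $c$ distinct entries. As $H$ has no zero, $\mathcal OP'H$ has dimension $c$ modulo $P$, so $\dim N(g)=2k-c$. If $g$ is 0-stable, this equals $n+1$ by (F1). Choose $\sigma$ to permute each group of equal entries cyclically. Then $c(\sigma)=c$, so $d(\sigma)=0$. ∎

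Let $A_t$ be the set of tuples **with entries in $S$** that lie over $0$ for $f_t$. We identify $\mathbf a\in A_t$ with the point $(0,\mathbf a)$. Let $m$ be the length of a full tuple of $f$ over $0$. We record three consequences of the setup.

- The set $A_0$ is finite. For small $t$ we have $A_t\subseteq A_0$, since orders of vanishing are upper semicontinuous.
- By (F2) and Lemma 1, $D_0^\sigma$ is regular outside $A_0$. So if $\mathbf a\in A_0$ is fixed by $\sigma$ and $d(\sigma)\ge0$, then $(D_0^\sigma,\mathbf a)$ is an ICIS of dimension $d(\sigma)$.
- The total space of the $D^\sigma_t$ is proper over $W\times T$. So, after shrinking $W$ and $T$, each $D_t^\sigma$ lies in prescribed disjoint neighbourhoods of the tuples in $A_0$ fixed by $\sigma$. In particular, no tuple of length $m+1$ occurs, and hence no longer one. Only finitely many $\sigma$ are involved.

## 4. The count

**Proposition 2.** *For tuples $\mathbf a$ with entries in $S$ there are integers $e(\mathbf a)\ge0$, depending only on $\mathbf a$ and $n$, such that*
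$$\mu_I(f)=\binom{s-1}{n+1}+\sum_{\mathbf a\in A_0}\frac1{|\mathbf a|!}\Bigg(e(\mathbf a)+\sum_{\substack{\sigma\mathbf a=\mathbf a\\ d(\sigma)\ge0}}\mu(D_0^\sigma,\mathbf a)\Bigg).\tag{3}$$

*Proof.* A tuple with a repeated entry is fixed by a transposition $\tau$. The permutations fixing the tuple then fall into pairs $\{\sigma,\sigma\tau\}$. Multiplication by a transposition changes the number of cycles by one, so **the two values of $d$ in a pair are consecutive integers**.

Consider a point $y$ with $\ell$ distinct preimages under any member of an unfolding. In the sum below, tuples with a repeated entry contribute zero, by the pairing. There are $k!\binom\ell k$ tuples with $k$ distinct entries, and each is fixed only by the identity. Hence
$$\sum_{\mathbf z\text{ over }y}\frac1{|\mathbf z|!}\sum_{\sigma\mathbf z=\mathbf z}(-1)^{d(\sigma)}=\sum_{k\ge1}(-1)^{n+1-k}\binom\ell k=\begin{cases}(-1)^n&\text{if }\ell>0,\\0&\text{if }\ell=0.\end{cases}\tag{4}$$

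Apply this to the stable perturbation $f_u$ of (F2). Triangulate $B$ so that each of the finite maps $D^\sigma_u\to W$ is a trivial covering, possibly empty, over each open simplex. Sum (4) over the open simplices, with sign $(-1)^{\dim}$. The result is
$$(-1)^n\chi(X_u)=\sum_{k\ge1}\frac1{k!}\sum_{\sigma\in\Sigma_k}(-1)^{d(\sigma)}\chi(D^\sigma_u|_B).$$

The space $D_u^\sigma|_B$ is a disjoint union of pieces $M^\sigma_{\mathbf a}$, one near each $\mathbf a\in A_0$ fixed by $\sigma$. Subtract identity (4) for $f$ at $y=0$. By (F2),
$$\mu_I(f)=\sum_{\mathbf a\in A_0}\frac1{|\mathbf a|!}\sum_{\sigma\mathbf a=\mathbf a}(-1)^{d(\sigma)}\big(\chi(M^\sigma_{\mathbf a})-1\big).$$

By Lemma 1, every point of $D^\sigma_u$ is regular. If $d(\sigma)\ge0$, the inner summand is $\mu(D^\sigma_0,\mathbf a)$, by (F3) with $\rho=|y|^2$. If $d(\sigma)<0$, then $M^\sigma_{\mathbf a}$ is empty and the inner summand is $(-1)^{d(\sigma)+1}$. It remains to collect the terms with $d(\sigma)<0$.

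If $\mathbf a$ has a repeated entry, put
$$e(\mathbf a)=\sum_{\sigma\mathbf a=\mathbf a,\ d(\sigma)<0}(-1)^{d(\sigma)+1},$$
and use the pairing again. A pair with both values of $d$ negative cancels. A pair with values $0$ and $-1$ contributes $+1$. No other pair contributes, so $e(\mathbf a)\ge0$.

If $\mathbf a$ has distinct entries, put $e(\mathbf a)=0$. All such tuples belong to $A_0$, and their terms with $d<0$ add up to
$$\sum_{k\ge n+2}(-1)^{n-k}\binom sk=\binom{s-1}{n+1}.$$
The last equality follows by telescoping with Pascal's rule. ∎

## 5. Proof of the theorem

Let $\mathbf a\in A_0$ have length $k\le n+1$. Then $\mu(D_0^k,\mathbf a)>0$ in each of two cases:

- **(i)** $\mathbf a$ is full and $f$ is unstable;
- **(ii)** $k=n+1$ and $\mathbf a$ has a repeated entry.

By (F3) it suffices to see that $\mathbf a$ is singular. In case (i) this is Lemma 1(2). In case (ii), $\mathbf a$ is fixed by a transposition $\tau$ with $d(\tau)=-1$. So it is singular in $D_0^\tau$, and hence in $D_0^k$ by Lemma 1(1).

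### Proof of (A)

If $f$ is stable, it is its own stable perturbation. Its image in $B$ is a cone, so $\mu_I(f)=0$.

Suppose that $f$ is unstable. All terms of (3) are nonnegative, and at least one is positive:

- If $m\le n+1$, use (i).
- If $s\le n+1<m$, a full tuple has a repeated entry. Apply (ii) to a subtuple of length $n+1$ containing the repetition.
- If $s>n+1$, the binomial coefficient is positive. ∎

### Proof of (B)

Suppose that $f$ is unstable. Choose $W$ and $T$ so that $A_t\subseteq A_0$ and so that each $D^\sigma_t$ with $d(\sigma)\ge0$ lies in neighbourhoods of tuples of $A_0$ in which (F4) holds. Fix $t\in T$.

Compare formula (3) for $f$ with formula (3) for the germ of $f_t$ at $S$. The latter is a sum over $A_t\subseteq A_0$. It has the same binomial coefficient and the same numbers $e(\mathbf a)$, and its Milnor numbers $\mu(D^\sigma_t,\mathbf a)$ are no larger, by (F4). All terms are nonnegative and the two totals are equal. Therefore:

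> $(*)$ No positive term of (3) disappears or decreases when $f$ is replaced by $f_t$.

**Step 1. Every $\mathbf a\in A_0$ of length at most $n+1$ belongs to $A_t$.**

Extend $\mathbf a$ to a tuple $\mathbf b\in A_0$ of length $\min(m,n+1)$. If $\mathbf b$ has distinct entries, then $\mathbf b\in A_t$ because $f_t(S)=\{0\}$. Otherwise $\mathbf b$ contributes a positive term to (3), by (i) or (ii), so $\mathbf b\in A_t$ by $(*)$. In both cases the subtuple $\mathbf a$ belongs to $A_t$.

**Step 2. Let $(y,\mathbf z)\in D_t^\sigma$ with $d(\sigma)\ge0$. If this point is singular, or if $d(\sigma)=0$, then $y=0$ and all entries of $\mathbf z$ lie in $S$.**

The point lies in the chosen neighbourhood of some $\mathbf a\in A_0$ fixed by $\sigma$. Since $d(\sigma)\ge0$, the length of $\mathbf a$ is at most $n+1$. Step 1 gives $\mathbf a\in D_t^\sigma$, and the comparison gives $\mu(D_t^\sigma,\mathbf a)=\mu(D_0^\sigma,\mathbf a)$. By (F4), $(y,\mathbf z)=(0,\mathbf a)$.

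**Step 3. If $f_t$ is unstable or 0-stable over $y\in W$, then $y=0$ and $f_t^{-1}(y)\subseteq S$.**

Let $\mathbf z$ be a full tuple over $y$, of length $k$.

If $k\le n+1$, Lemma 1 shows that $(y,\mathbf z)$ is either a singular point of $D_t^k$ or a point of some $D_t^\sigma$ with $d(\sigma)=0$. Step 2 applies to it.

If $k>n+1$, each subtuple of length $n+1$ gives a point of $D_t^{n+1}$, for which $d=0$. Step 2 applies to all these subtuples, and together they contain every entry of $\mathbf z$.

**Conclusion.** By Step 3, $f_t$ has neither unstable nor 0-stable points over $W\setminus\{0\}$. By (A), $\mu_I(f_t)=\mu_I(f)>0$, so the germ of $f_t$ at $S$ is unstable. By (F1), so is its germ at the whole fibre $f_t^{-1}(0)$. Step 3 with $y=0$ now gives $f_t^{-1}(0)=S$. Thus $F$ is excellent.

Finally, suppose that $f$ is stable. By the definition of stability, $F$ is equivalent to the constant unfolding. By Lemma 1(3), the 0-stable points of $f$ come from finitely many zero-dimensional spaces $D^\sigma_0$. So there are none in $W\setminus\{0\}$ when $W$ is small, and the constant unfolding is excellent. ∎

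## 6. The stable case cannot be improved

Consider the origin-preserving family
$$f_t(x,z)=(x,\;z^2,\;(x-t)z).$$
Its germ at $0$ is a cross-cap for $t=0$ and an immersion for $t\neq0$, so $\mu_I(f_t)=0$ for all $t$. But $f_t$ has a cross-cap, which is 0-stable, over $(t,0,0)$. Hence the unfolding is not excellent in these coordinates, and the words "equivalent to" in the stable case of (B) are necessary.
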